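# Coefficient of restitution for elastic disks of unequal size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the energy that two elastic disks of arbitrary radii lose to vibrations in a slow head-on collision. Starting from linear elasticity with a stiff repulsive contact, we prove that $1-\epsilon^2$ is an explicit sum over the modes of the larger disk, divided by $\ell=\ln(c/v)$. The error is of order $(\ln\ell/\ell)^2$, uniformly in the ratio of the radii. For a small disk hitting a very large one of the same material, the loss is asymptotically $[\pi\,\mathrm{Si}(\pi)-2]/\ln(c/v)$, whatever Poisson's number. Such collisions are more inelastic than those of identical disks by a factor that diverges as $v\to0$.

## I. INTRODUCTION

Models of granular matter describe a collision by the coefficient of restitution $\epsilon=-v_{\rm f}/v$, where $v$ and $v_{\rm f}$ are the relative velocities before and after impact. Even perfectly elastic grains have $\epsilon<1$, because they separate in a state of vibration.

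Hertz's theory [1] neglects this effect. Rayleigh [2] estimated it for two spheres by driving a normal mode with the Hertz force, and found a loss proportional to $v/c$, where $c$ is a sound velocity. Hunter [3] applied the same idea to a sphere on a half-space and found $(v/c)^{3/5}$. Both calculations assume that the waves do not appreciably change the force which excites them.

For disks, Gerl and Zippelius [4] integrated the coupled mode equations numerically and obtained $\epsilon$ for two identical bodies as a function of velocity and Poisson's number. They also carried the methods of Hertz and Rayleigh over to two dimensions. They expected unequal bodies to collide more inelastically, but left that case open. Hayakawa and Kuninaka [5] continued the simulations, and their review [6] notes the lack of a reliable low-velocity theory in two dimensions. Later work treats viscoelastic disks [7] and simulates vibrating spheres [8]. We know of no earlier asymptotic law for unequal elastic disks.

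Here we derive such a law from the full equations of motion. Let $\ell=\ln(c/v)$. For disks of the same material with radii $R_1\le R_2$, our main result is

$$1-\epsilon^2=\frac{\Psi(s)}{\ell}+O\!\left(\frac{\ln^2\ell}{\ell^2}\right),\qquad s^2=\frac{1+R_2^2/R_1^2}{2\ell},\tag{1}$$

uniformly in $R_2/R_1$. The function $\Psi$ is

$$\Psi(s)=\frac{2}{s^2}\sum_jC_j^2\,\Phi\!\left(\frac{\hat\omega_j}{s}\right),\qquad \Phi(x)=\frac{\cos^2(\pi x/2)}{(1-x^2)^2}.\tag{2}$$

Here $\hat\omega_j>0$ and $C_j$ are the dimensionless frequencies and edge amplitudes of the free disk, as in [4]. We show that $\Psi$ is positive, is $O(s^2)$ for small $s$, and tends to $\pi\,\mathrm{Si}(\pi)-2\approx3.818$ for large $s$. Different materials are covered as well.

The form of Eq. (2) comes from Rayleigh's prescription. The main task is to prove that this prescription is accurate, although the contact region is unknown and the surfaces may chatter. We use a relative energy, in the manner of Dafermos [9], together with a dilation identity of the type used by Morawetz [10] for waves and by Knowles and Sternberg [11] in elasticity.

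Section II collects the properties of the modes that we need. Section III defines the collision and states the result precisely. In Sec. IV we construct a quasistatic trial motion, and in Sec. V we bound its distance from the true motion. Section VI extracts $\epsilon$ and discusses its dependence on the radii. The Appendix shows that the equations of motion are well posed.

## II. ELASTIC MODES OF A DISK

### A. Elasticity of planar bodies

A disk has radius $R$, mass per area $\rho$, two-dimensional Young modulus $E$ and Poisson number $\nu\in(-1,1)$. With $\varepsilon(u)$ the linear strain, its stress is

$$\sigma(u)=\frac{E}{1-\nu^2}\big[(1-\nu)\varepsilon(u)+\nu\,\mathrm{tr}\,\varepsilon(u)\,\mathbb 1\big].$$

We put

$$(u,\varphi)=\int\rho\,u\cdot\varphi\,d^2x,\qquad \|u\|^2=(u,u),\qquad W(u,\varphi)=\int\sigma(u):\nabla\varphi\,d^2x .$$

The orthonormal modes obey $W(\psi_j,\cdot)=\omega_j^2(\psi_j,\cdot)$. The rigid motions have $\omega_j=0$.

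Let $e$ be the unit vector along the $x$ axis, which passes through the centre. At an edge point on this axis, the vibrational modes satisfy

$$\omega_j=\frac{\hat\omega_j}{R}\sqrt{\frac E\rho},\qquad (e\cdot\psi_j)^2=\frac{C_j^2}{\pi\rho R^2}.\tag{3}$$

This defines $\hat\omega_j$ and $C_j^2$, which depend only on $\nu$.

We write $A\lesssim B$ or $A=O(B)$ for bounds whose constants depend only on the materials. Two standard estimates hold for all $R$ by scaling.

First, a field that is symmetric under reflection in the $x$ axis has zero mean rotation. Korn's inequality therefore gives $\|\nabla u\|^2\lesssim W(u,u)$ for such fields.

Second, let $\varphi$ contain only frequencies up to $\lambda$, where $\lambda\gtrsim1/R$. Elliptic regularity and the Gagliardo–Nirenberg inequality give, for $n=0,1$,

$$\sup|\nabla^n\varphi|\lesssim\lambda^{n+1}\|\varphi\|,\qquad\text{equivalently}\qquad \sum_{\omega_j\le\lambda}|\nabla^n\psi_j(x)|^2\lesssim\lambda^{2n+2}.\tag{4}$$

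If rigid motions are omitted, this holds for all $\lambda>0$. We often apply it to dyadic bands $\lambda/2<\omega_j\le\lambda$ and sum over the bands.

### B. Static response to a load at the edge

Write the traction on the unit circle as $T_x+iT_y=\sum T_ne^{in\theta}$. The complex potentials of Kolosov and Muskhelishvili [12] give an edge displacement $u_x+iu_y$ with coefficients

$$u_n=\frac{3-\nu}{En}\,T_n\quad(n\ge3),\qquad u_n=\frac{1+\nu}{E|n|}\,T_n\quad(n\le-1).$$

The components $n=0,1,2$, which include the effect of rigid motions, add only a trigonometric polynomial to the response kernel.

For a load along $e$ we have $T_{-n}=\bar T_n$. The coefficients of $u_x$ are then $2T_n/(E|n|)$ for $|n|\ge3$, and summing the series gives the logarithm of the chord length. Label the edge points on one side of the disk by their ordinate $|y|\le R/2$. The static response kernel is

$$\sum_{\omega_j>0}\frac{e\cdot\psi_j(y)\;e\cdot\psi_j(y')}{\omega_j^2}=\frac{2}{\pi E}\left[\ln\frac{R}{|y-y'|}+\hat K\Big(\frac yR,\frac{y'}R\Big)\right],\tag{5}$$

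where $\hat K$ is smooth and depends only on $\nu$.

### C. Density of modes at the point of contact

We need two consequences of Eq. (5). The first is

$$\sum_{\hat\omega_j\le\lambda}\frac{C_j^2}{\hat\omega_j^2}=2\ln\lambda+O(1)\qquad(\lambda\ge1).\tag{6}$$

The second is that, for continuous $\phi(x)=O(x^{-4})$ on $[0,\infty)$,

$$\lim_{\lambda\to\infty}\lambda^{-2}\sum_jC_j^2\,\phi(\hat\omega_j/\lambda)=2\int_0^\infty\phi(x)\,x\,dx.\tag{7}$$

Take $R=E=\rho=1$ and define

$$F(\lambda)=\sum_jC_j^2\left[\frac1{\hat\omega_j^2}-\frac1{\hat\omega_j^2+\lambda^2}\right].$$

We first show that $F(\lambda)-2\ln\lambda$ converges.

Fix a smooth even probability density $\eta$ on $[-1,1]$ and a number $\beta\in(0,1)$. Put $d=\beta/\lambda$, $\eta_d(y)=\eta(y/d)/d$ and $\eta_j=\sqrt\pi\int\eta_d\,e\cdot\psi_j\,dy$. By Eq. (4), a dyadic band around $\omega$ contributes $O(\omega^2\min(1,\omega d))$ to $\sum|C_j^2-\eta_j^2|$. Replacing $C_j$ by $\eta_j$ therefore changes $F$ by $O(\beta)$.

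After this replacement, Eq. (5) shows that the first part of $F$ is $2\ln(1/d)+\mathrm{const}+o(1)$. The second part is, up to $O(\lambda^{-2})$ from the rigid motions,

$$\pi\max_u\Big\{2\int\eta_d\,e\cdot u\,dy-W(u,u)-\lambda^2\|u\|^2\Big\}.$$

Rescaling by $1/d$ gives the same problem on a disk of radius $1/d$, with load $\eta$ and with $\beta$ in place of $\lambda$.

By Korn's inequality the rescaled maximizers are bounded in $H^1$, uniformly in $d$. Restricting to fields supported within a distance $r$ of the load thus changes the maximum by at most $C_\beta/r$. Within that distance, a shear with Jacobian matrix $\mathbb 1+O(rd)$ flattens the edge. Hence the maximum converges, as $d\to0$, to its value for the half-plane.

It follows that the upper and lower limits of $F(\lambda)-2\ln\lambda$ are finite and differ by $O(\beta)$. Since $\beta$ is arbitrary, the limit exists.

By Eq. (4), $F(\lambda)$ differs from the sum in Eq. (6) by $O(1)$. This proves Eq. (6).

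The measures $\lambda^{-2}\sum C_j^2\delta_{\hat\omega_j/\lambda}$ give mass $O(x^2)$ to $[0,x]$. For every $\beta>0$ we have $F(\beta\lambda)-F(\lambda)\to2\ln\beta$. Hence any limit of these measures integrates $(x^2+1)^{-1}-(x^2+\beta^2)^{-1}$ to $2\ln\beta$. So does $2x\,dx$, and uniqueness of the Stieltjes transform proves Eq. (7).

## III. EQUATIONS OF MOTION FOR TWO DISKS

Two undeformed disks $D_1,D_2$, with radii $R_1\le R_2$, touch at the origin at time zero. Their materials may differ. We define

$$\bar E=\frac{2E_1E_2}{E_1+E_2},\qquad c=\sqrt{\bar E/\rho_1},$$

and use units in which $R_1=\rho_1=\bar E=1$. Thus $c=1$ and $\ell=\ln(1/v)$. The reduced mass $m=m_1m_2/(m_1+m_2)$ is of order one for every $R_2\ge1$.

From now on, $(\cdot,\cdot)$, $W$ and sums over modes include both disks, and each mode is supported on one disk. Integrals without a differential run over $|y|\le1/2$.

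The facing edges are $x=x_1(y)\le0$ and $x=x_2(y)\ge0$. Their separation in the deformed state is

$$g=g_0-Bu,\qquad g_0=x_2-x_1,\qquad Bu(y)=e\cdot u(x_1(y),y)-e\cdot u(x_2(y),y).$$

We set $b_j=B\psi_j(0)$.

As in [4], the interaction is a steep potential of the separation:

$$H=\tfrac12\|\dot u\|^2+\tfrac12W(u,u)+\int V(g).$$

In place of the exponential used there, we allow any convex $V$ with Lipschitz second derivative such that

$$V(g)=0\quad(g\ge0),\qquad V(g)\ge\alpha|g|^3\quad(g<0).\tag{8}$$

The hard core is the limit $\alpha\to\infty$. With the pressure $p=-V'(g)\ge0$, the equation of motion is

$$(\ddot u,\varphi)+W(u,\varphi)=-\int p\,B\varphi\qquad\text{for all }\varphi\in H^1.\tag{9}$$

Let $\xi=(m/m_1)e$ on $D_1$ and $\xi=-(m/m_2)e$ on $D_2$, so that $B\xi=1$ and $\|\xi\|^2=m$. The initial data are $u=0$ and $\dot u=v\xi$. The Appendix shows that there is a unique global solution, which is symmetric and conserves $H$.

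The relative displacement of the centres of mass is $X=(u,\xi)/m$, and $m\ddot X=-\int p$. With $u_j=(u,\psi_j)$, we describe the vibrations by

$$\langle u,\tilde u\rangle=\sum_{\omega_j>0}\big(\dot u_j\dot{\tilde u}_j+\omega_j^2u_j\tilde u_j\big),\qquad [u]^2=\langle u,u\rangle .$$

Conservation of energy reads

$$m(v^2-\dot X^2)=[u]^2+2\int V.\tag{10}$$

Thus $\dot X$ is nonincreasing and at least $-v$, so $\epsilon=-\lim_{t\to\infty}\dot X/v$ exists. Finally, let

$$k=\frac{\pi\bar E}{2\ell},\qquad \Omega=\sqrt{\frac km},\qquad\tau=\frac\pi\Omega,\qquad\Delta=\frac{\ln\ell}{\ell}.$$

**Theorem.** *Fix the two materials. There is $v_0>0$ such that, for $0<v<v_0$, all $R_2\ge R_1$, and all potentials (8) with $\alpha\ge v^{-2}$,*

$$1-\epsilon^2=\frac{\bar E}{E_2}\,\frac{\Psi(s)}{\ell}+O(\Delta^2),\qquad s=\Omega R_2\sqrt{\rho_2/E_2}.\tag{11}$$

*Here $\Psi$ is formed with the Poisson number $\nu_2$. Moreover, $\dot X(t)=v\cos\Omega t+O(v\Delta)$ for $0\le t\le\tau$. The constants do not depend on $v$, $R_2$ or $V$.*

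For equal materials, Eq. (11) reduces to Eq. (1). By uniformity it also holds for every limiting value of $\epsilon$ as $\alpha\to\infty$ or $R_2\to\infty$.

The proof uses three elementary bounds. With $g_-=\max(-g,0)$,

$$\int_0^\infty\! dt\int p\le2mv,\qquad\int_0^\tau\! dt\int p\,y^2\lesssim v^2\tau,\qquad\|g_-\|_{L^3}\lesssim v^{4/3}.\tag{12}$$

The first is the momentum balance. The third follows from Eqs. (8) and (10). For the second, take $\varphi=u$ in Eq. (9). Since $pg\le0$,

$$\frac d{dt}(\dot u,u)\le mv^2-\int p\,g_0 .$$

Now integrate, using $|(\dot u,u)|\le mv^2t$ and $g_0\ge y^2/2$.

## IV. QUASISTATIC APPROACH

### A. Hertz's solution

Let $1/R_*=1+1/R_2$. For a total load $P$, the Hertz pressure [13] is

$$q(y)=\frac{2P}{\pi a^2}\sqrt{a^2-y^2}\quad(|y|\le a),\qquad a^2=\frac{8R_*P}{\pi},$$

and $q=0$ elsewhere. The corresponding gap is

$$\gamma(y)=\frac{y^2}{2R_*}+\frac4\pi\int\ln\frac1{|y-y'|}\,q(y')\,dy'-\frac{4P}\pi\Big(\ln\frac2a+\frac12\Big).$$

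It vanishes for $|y|\le a$ and is positive elsewhere. Differentiation with respect to the load gives

$$\partial_Pq=\frac1{\pi\sqrt{a^2-y^2}}\quad(|y|<a),\qquad\partial_P\gamma=-\frac4\pi\,\mathrm{arcosh}\frac{|y|}a\quad(|y|>a).\tag{13}$$

Both functions are self-similar. With primes denoting $\partial_y$,

$$P\partial_Pq=\tfrac12(q-yq'),\qquad-P\partial_P\gamma=\tfrac12y\gamma'-\gamma.\tag{14}$$

### B. Trial motion

We prescribe the load

$$P(t)=mv\Omega\sin\Omega t,\qquad0\le t\le\tau,$$

and put $N=\ell^3$, $t_0=\ell^{-3}$ and $t_1=\tau-t_0$. In Secs. IV and V all estimates refer to $t_0\le t\le t_1$, unless stated otherwise. There $v\ell^{-4}\lesssim P\lesssim v$, and hence $\ln(1/a)=\ell/2+O(\ln\ell)$. The symbol $\ell^*$ stands for some fixed power of $\ell$, which may change from line to line.

The trial motion is $U=U_<+U_>$. The low modes are driven by a point force, while the high modes follow the Hertz pressure statically:

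$$U_<=vt\,\xi-\sum_{\omega_j\le N}b_j\psi_j\int_0^t\frac{\sin\omega_j(t-t')}{\omega_j}P(t')\,dt',\qquad U_>=-\sum_{\omega_j>N}\frac{\psi_j}{\omega_j^2}\int q\,B\psi_j .$$

For $\omega_j=0$ the quotient means $t-t'$. The rigid part of $U$ is $\xi\,(v/\Omega)\sin\Omega t$. By construction,

$$(\ddot U,\varphi)+W(U,\varphi)=-\int q\,B\varphi+(f,\varphi),\qquad f=\ddot U_>+\sum_{\omega_j\le N}\psi_j\int q\,(B\psi_j-b_j).$$

By Eq. (4), the last sum has norm $O(PaN^2)$.

To estimate $U_>$, take $\|\varphi\|=1$ and set $\psi=\sum_{\omega_j>N}\psi_j(\psi_j,\varphi)/\omega_j^2$. Then $(U_>,\varphi)=-\int qB\psi$. We have $\|\psi\|\le N^{-2}$ and $\|\psi\|_{H^2}\lesssim1$. Agmon's inequality and the trace theorem give $|B\psi|\lesssim1/N$ and $\|(B\psi)'\|_{L^3}\lesssim1$.

By Eq. (13),

$$\partial_P\int qB\psi=\frac1\pi\int_0^\pi B\psi(a\cos\vartheta)\,d\vartheta=O(1/N).$$

By Hölder's inequality, the second derivative with respect to $P$ is $O(a^{2/3}/P)$. Consequently

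$$\|\dot U_>\|\lesssim v/N,\qquad\|f\|\lesssim\frac{|\ddot P|}N+\frac{\dot P^2a^{2/3}}P+PaN^2\lesssim v\ell^{-4}.\tag{15}$$

Since $q\in H^{1/2}$ and $\partial_Pq\in L^{3/2}\subset H^{-1/2}$, we also have $U\in H^2$ and $\dot U\in H^1$.

### C. Gap of the trial motion

Add Eq. (5) for the two disks and subtract the low modes. This gives

$$-BU_>=\int\Big[\frac4\pi\ln\frac1{|y-y'|}+L(y,y')\Big]q(y')\,dy',\qquad|L(0,0)|\lesssim\ln\ell,\quad|\nabla L|\lesssim N.\tag{16}$$

The bound on $\nabla L$ follows from Eq. (4). In $L(0,0)$ the terms $\ln R_2$ cancel by Eqs. (3) and (6), which is why the estimates are uniform in $R_2$. Equation (16) also gives

$$W(U_>,U_>)=-\int qBU_>\lesssim\ell P^2.\tag{17}$$

The gap $G=g_0-BU$ splits as

$$G=\gamma+h(t)+\delta(y,t),$$

where

$$h=\frac{4P}\pi\Big(\ln\frac2a+\frac12\Big)+PL(0,0)-BU_<(0,t),$$

$$\delta=g_0-\frac{y^2}{2R_*}+\int[L(y,y')-L(0,0)]\,q(y')\,dy'-[BU_<(y,t)-BU_<(0,t)].$$

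Equation (4) implies $\|U_<\|+\|\dot U_<\|\lesssim v\ell^*$. Together with Eq. (16), it then gives

$$|\dot\delta|\lesssim v\ell^*(|y|+a),\qquad|y\delta'|\lesssim y^4+v\ell^*|y|.\tag{18}$$

Carrying out the time integrals in $U_<$, with $\dot P=kv\cos\Omega t$, we find

$$\dot h=\dot P\Big[\frac4\pi\ln\frac2a-\frac{2\ell}\pi+L(0,0)\Big]+kv\sum_{0<\omega_j\le N}b_j^2\,\frac{\cos\Omega t-\cos\omega_jt}{\omega_j^2-\Omega^2}.$$

The bracket is $O(\ln\ell)$, by the choice of $k$. For $t\le\pi/\Omega$ the last quotient is $O(1/(\omega_j^2+\Omega^2))$, so by Eq. (4) the sum is $O(\ln(N/\Omega))$. Therefore

$$|\dot h|\lesssim v\Delta,\qquad|\ddot h|\lesssim v\ell^*.\tag{19}$$

## V. COMPARISON WITH THE FULL DYNAMICS

The difference $w=u-U$ is symmetric and satisfies $Bw=G-g$ and

$$(\ddot w,\varphi)+W(w,\varphi)=-\int(p-q)B\varphi-(f,\varphi).\tag{20}$$

We measure it by

$$\mathcal E_0=\tfrac12\|\dot w\|^2+\tfrac12W(w,w),\qquad\mathcal E=\mathcal E_0+\int V(g)+\int q\,g .$$

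Bounding $u$ and $U$ separately gives the crude estimate $\mathcal E_0\lesssim v^2\ell^*$. Our aim is to improve it to $O(v^2\Delta^2)$.

Call a function $n(t)$ *negligible* if

$$\Big|\int_{t_0}^tn\,dt'\Big|\lesssim v^{17/8}\ell^*\qquad(t_0\le t\le t_1).$$

We write $n$ for any such function. Integration by parts shows that $n$ remains negligible after multiplication by a function whose size and Lipschitz constant are $O(\ell^*)$.

By Eq. (12) and the Cauchy–Schwarz inequality,

$$\int_0^\tau dt\int(p+q)(|y|+a)\lesssim v^{3/2}\ell^*.\tag{21}$$

By Eqs. (12) and (13) and Hölder's inequality,

$$\int(q+P\partial_Pq)\,g_-\lesssim Pa^{-1/3}v^{4/3}\lesssim v^{13/6}\ell^*.\tag{22}$$

In particular, $\mathcal E_0+\int V\le\mathcal E+O(v^{13/6}\ell^*)$.

### A. Total force

Choose a smooth nonincreasing function $\chi(r)$ that equals $1$ for $r\le v^{1/4}$ and $0$ for $r\ge v^{1/8}$, with $|r\chi'|\lesssim1/\ell$. A fixed smooth function of $(\ln r)/\ell$ will do. Near the origin in $D_i$, we evaluate it at

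$$r=\sqrt{(x-x_i(y))^2+y^2}.$$

On both edges it is then $\chi(|y|)$, and it equals one on the support of $q$. By Eq. (12),

$$\int_0^\tau dt\int p\,(1-\chi)\lesssim v^{3/2}\tau.\tag{23}$$

Let $\varphi_0=\chi e$ on $D_1$ and $\varphi_0=0$ on $D_2$. Then

$$B\varphi_0=\chi,\qquad\|\varphi_0\|\lesssim v^{1/8},\qquad W(\varphi_0,\varphi_0)\lesssim1/\ell .$$

Let $\zeta(t)$ satisfy $|\zeta|+|\dot\zeta|\lesssim v\ell^*$. Insert $\varphi_0$ in Eq. (20) and multiply by $\zeta$. The term $\zeta(f,\varphi_0)$ is negligible, and so is $\zeta(\ddot w,\varphi_0)$ after integration by parts in time. With Eq. (23) we obtain

$$\zeta\int(p-q)=O\big(|\zeta|\sqrt{\mathcal E_0/\ell}\,\big)+n.\tag{24}$$

### B. Onset of the collision

We show that

$$\mathcal E(t_0)\lesssim v^2t_0^2.\tag{25}$$

Let $I=m(v-\dot X(t_0))$ be the impulse delivered up to $t_0$. By Eq. (10), $[u]^2+2\int V\le2vI$ on $[0,t_0]$. Inserting $\varphi_0$ in Eq. (9) and using Eq. (23) gives

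$$I\lesssim v^{9/8}+t_0\sqrt{vI},\qquad\text{hence}\qquad I\lesssim vt_0^2 .$$

On $[0,t_0]$ we therefore have $\|\dot u-v\xi\|^2+W(u,u)+\int V\lesssim v^2t_0^2$.

At $t_0$, the energy norm of $U_<-vt\xi$ is $O(N\int_0^{t_0}P\,dt)=O(vt_0)$ by Eq. (4). The energy norm of $U_>$ is $O(vt_0)$ by Eqs. (15) and (17). This bounds $\mathcal E_0+\int V$.

For the remaining term, let $u_<$ be the part of $u$ with $\omega_j\le N$. Then

$$\int qg=\int qg_0-\int qBu_<+W(U_>,u).$$

At $t_0$ we have $P\lesssim vt_0$ and $\|u-vt_0\xi\|\lesssim vt_0^2$. Equation (4) gives $|Bu_<|\lesssim vt_0$. Each of the three terms is thus $O(v^2t_0^2)$, which proves Eq. (25).

### C. Energy balance

Take $\varphi=\dot w$ in Eq. (20). Using $B\dot w=\dot G-\dot g$ and $\int p\dot g=-\frac d{dt}\int V$, we find

$$\dot{\mathcal E}=\int\dot q\,g-\int(p-q)\dot G-(f,\dot w).$$

Now insert $\dot G=\dot P\,\partial_P\gamma+\dot h+\dot\delta$ and note that $q\,\partial_P\gamma=0$. The term with $\dot\delta$ is negligible by Eqs. (18) and (21). The term with $\dot h$ is bounded by Eqs. (19) and (24), and the term with $f$ by Eq. (15). Hence

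$$\dot{\mathcal E}\le\frac{\dot P}P\,\mathcal D+\frac{Cv\Delta}{\sqrt\ell}\sqrt{\mathcal E_0}+n,\qquad\mathcal D=\int(P\partial_Pq)\,g-\int p\,P\partial_P\gamma.\tag{26}$$

By Eqs. (13) and (22), $\mathcal D\ge-O(v^{13/6}\ell^*)$. The term $\mathcal D$ is therefore harmless during unloading, when $\dot P\le0$. During loading we need an upper bound for it.

### D. Dilation identity

On $D_i$ define the vector field

$$Y=\chi\,\big(x-x_i(y)+y\,x_i'(y),\;y\big).$$

It is tangent to the edge and satisfies

$$|Y|\lesssim v^{1/8},\qquad\nabla Y=\chi\mathbb 1+O(1/\ell),\qquad B(Y\cdot\nabla w)=\chi y\,(Bw)'.$$

Put $M=(\dot w,Y\cdot\nabla w)$. By Korn's inequality, $|M|\lesssim v^{1/8}\mathcal E_0$, so $\dot M$ is negligible. The same is true of $(f,Y\cdot\nabla w)$.

The regularity established in the Appendix allows us to use $Y\cdot\nabla w$ in Eq. (20). Since $Y$ is tangent to the edge, integration by parts gives

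$$(\dot w,Y\cdot\nabla\dot w)=-\tfrac12\int\rho\,(\mathrm{div}\,Y)\,|\dot w|^2\,d^2x\le C\mathcal E_0/\ell,$$

$$W(w,Y\cdot\nabla w)=\int\big[\sigma_{ij}\,\partial_jY_l\,\partial_lw_i-\tfrac12(\mathrm{div}\,Y)\,\sigma:\nabla w\big]d^2x=O(\mathcal E_0/\ell).$$

In the second line $\sigma=\sigma(w)$, and the terms proportional to $\chi$ cancel because the dimension is two. It follows that

$$\int(p-q)\,\chi y\,(G-g)'\le C\mathcal E_0/\ell+n.\tag{27}$$

In $G'=\gamma'+\delta'$, the part $\delta'$ makes a negligible contribution. This follows from Eqs. (12), (18) and (21), together with $\chi y^4\le v^{1/4}y^2$. Furthermore $q\gamma'=0$, and

$$\int p\,\chi y\,g'=\int(\chi y)'\,V(g)\le\int V,\qquad\int q\,y\,g'=-\int(q+yq')\,g .$$

Equation (27) thus becomes

$$\int p\,\chi y\gamma'-\int y\,q'g\le\int qg+\int V+C\mathcal E_0/\ell+n.\tag{28}$$

The left side contains exactly the terms produced by the scaling relations (14). Indeed, $\gamma\ge0$, and the part of $\int pP\partial_P\gamma$ weighted by $1-\chi$ is negligible by Eqs. (13) and (23). Hence

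$$\mathcal D\le\tfrac12\int qg+\tfrac12\Big[\int p\,\chi y\gamma'-\int yq'g\Big]+n .$$

Combining this with Eq. (28), we obtain for small $v$

$$\mathcal D\le\mathcal E+n.\tag{29}$$

No assumption on the shape of the true contact region has been made.

### E. Bound on the error

Let $\theta(t)=1/\sin(\Omega\min(t,\tau/2))$. Then $-\dot\theta/\theta$ is the positive part of $\dot P/P$. Both this function and $\theta$ have size and Lipschitz constant $O(\ell^*)$. Equations (26) and (29) give

$$\frac d{dt}(\theta\mathcal E)\le\frac{Cv\Delta}{\sqrt\ell}\,\theta\sqrt{\mathcal E_0}+n .$$

Let $S$ be the maximum of $\theta(\mathcal E_0+\int V)$ on $[t_0,t_1]$. We have $1\le\theta\lesssim\tau/t$ and $\tau\lesssim\sqrt\ell$. Integrating, and using Eqs. (22) and (25), we find

$$S\lesssim v^2\tau t_0+v\Delta\sqrt S+v^{17/8}\ell^*.$$

Since $\tau t_0\lesssim\ell^{-5/2}$, this proves

$$\mathcal E_0+\int V\lesssim v^2\Delta^2\qquad(t_0\le t\le t_1).\tag{30}$$

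In particular, $\dot X=v\cos\Omega t+O(v\Delta)$ on this interval. As $\dot X$ is monotone and $|\dot X|\le v$, the estimate extends to $[0,\tau]$.

## VI. ENERGY LEFT IN THE VIBRATIONS

### A. Coefficient of restitution

Let $Z$ be the free vibration that the complete pulse $P$ leaves in the modes $0<\omega_j\le N$:

$$\dot Z_j+i\omega_jZ_j=-b_j\int_0^\tau e^{i\omega_j(t-t')}P(t')\,dt',\qquad|\dot Z_j+i\omega_jZ_j|^2=4m^2v^2b_j^2\,\Phi(\omega_j/\Omega).$$

We have $\Phi(x)\lesssim(1+x^2)^{-2}$. By Eq. (4), the modes of the smaller disk contribute only $O(v^2\Omega^4)$ to $[Z]^2$. Including the modes above $N$ would change $[Z]^2$ by no more than this. Equation (3) for the larger disk then yields

$$[Z]^2=mv^2\left[\frac{\bar E}{E_2}\frac{\Psi(s)}\ell+O(\ell^{-2})\right].\tag{31}$$

The same estimates show that $\Psi(s)\lesssim\min(s^2,1)$ and that, for all $y$ and $t$,

$$|B\dot Z|\lesssim v\Omega^2\ln(N/\Omega)\lesssim v\Delta.\tag{32}$$

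The error $w$ could interfere with $Z$, so we estimate their product separately. By Eq. (20),

$$\frac d{dt}\langle Z,w\rangle=-\int(p-q)B\dot Z-(f,\dot Z).$$

By Eqs. (4) and (21), replacing $B\dot Z(y,t)$ by $\zeta(t)=B\dot Z(0,t)$ causes a negligible error. We then apply Eqs. (24), (30) and (32), and use Eqs. (15) and (25) for the term with $f$ and for the initial value. The result is

$$|\langle Z,w\rangle(t_1)|\lesssim v^2t_0+\tau\,v\Delta\,\frac{v\Delta}{\sqrt\ell}+\tau v^2\ell^{-4}\lesssim v^2\Delta^2 .$$

The part of the pulse after $t_1$ has impulse $O(vt_0^2)$. Equations (4), (15) and (17) therefore give $[U-Z]\lesssim vt_0$ at $t_1$. Writing $u=Z+(U-Z)+w$ and using Eqs. (10) and (30), we find at $t=t_1$

$$m(v^2-\dot X^2)=[Z]^2+O(v^2\Delta^2),\qquad\langle Z,u\rangle=[Z]^2+O(v^2\Delta^2).\tag{33}$$

It remains to control the end of the contact and any later contacts. Since $\dot X(t_1)<0$ and $\dot X$ is nonincreasing, the first relation in Eq. (33) is an upper bound for $mv^2(1-\epsilon^2)$.

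It also bounds the entire impulse delivered after $t_1$:

$$\int_{t_1}^\infty dt\int p\le m\big(v+\dot X(t_1)\big)\lesssim v/\ell .$$

We have $\frac d{dt}\langle Z,u\rangle=-\int pB\dot Z$. By Eq. (32), $\langle Z,u\rangle$ changes by only $O(v^2\Delta/\ell)$ after $t_1$. Thus, at all later times,

$$m(v^2-\dot X^2)\ge[u]^2\ge2\langle Z,u\rangle-[Z]^2=[Z]^2+O(v^2\Delta^2).$$

This is the matching lower bound. Together with Eq. (31), it completes the proof of the theorem.

### B. Dependence on the ratio of the radii

**Very large target.** By Eq. (7), $\Psi(s)\to4\int_0^\infty x\Phi(x)\,dx$ as $s\to\infty$. Integration by parts and partial fractions give

$$4\int_0^\infty x\Phi(x)\,dx=-2+\pi\int_0^\infty\frac{\sin\pi x}{1-x^2}\,dx=\pi\,\mathrm{Si}(\pi)-2,$$

where $\mathrm{Si}(\pi)=\int_0^\pi x^{-1}\sin x\,dx$. Hence, if $v\to0$ and $R_2/(R_1\sqrt\ell)\to\infty$,

$$1-\epsilon^2\sim\frac{2E_1}{E_1+E_2}\;\frac{\pi\,\mathrm{Si}(\pi)-2}{\ln(c/v)}.\tag{34}$$

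This is the two-dimensional counterpart of Hunter's law. Its leading term depends neither on the densities nor on Poisson's numbers, except through the two-dimensional moduli $E_1$ and $E_2$.

**Crossover.** The continuous function $\Psi$ has no zero on $(0,\infty)$. A zero would require every $\hat\omega_j$ with $C_j\ne0$ to be an odd multiple of $s$.

The radial modes [4] have $\hat\omega=\kappa/\sqrt{1-\nu^2}$, where

$$\kappa J_0(\kappa)-(1-\nu)J_1(\kappa)=0 .$$

Their edge amplitudes are proportional to $J_1(\kappa)$, which cannot vanish at a positive root. The large roots are $(l-\frac14)\pi+o(1)$ with integer $l$. If they lay on a lattice, their differences would eventually equal $\pi$, and the roots would eventually equal $(l-\frac14)\pi$ exactly.

At those points, however, Hankel's expansion [14] gives for the left side

$$\pm\sqrt{\frac2{\pi\kappa}}\left[\nu-\frac78-\Big(\frac{75}{1024}+\frac{15(1-\nu)}{128}\Big)\frac1{\kappa^2}+O(\kappa^{-4})\right].$$

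This is nonzero for large $\kappa$ and every $\nu<1$. So $\Psi>0$.

Since $\Psi$ has a positive limit at infinity, it is bounded below on every interval $[s_0,\infty)$ with $s_0>0$. The loss is therefore of exact order $1/\ell$ whenever $R_2/R_1$ exceeds a fixed positive multiple of $\sqrt\ell$. In that whole range, Eq. (11) has relative error $O(\ln^2\ell/\ell)$.

**Smaller ratios.** For $s\to0$, Eq. (4) allows us to expand Eq. (2) term by term:

$$\Psi(s)=2s^2\Big[\sum_j\frac{C_j^2}{\hat\omega_j^4}\cos^2\frac{\pi\hat\omega_j}{2s}+o(1)\Big].$$

The leading term grows as $(R_2/R_1)^2/\ell^2$, with an oscillating prefactor. For identical disks the theorem gives $1-\epsilon^2=O(\ln^2\ell/\ell^2)$.

## VII. CONCLUSIONS

We have derived the low-velocity coefficient of restitution of two elastic disks from the equations of elasticity, with an error bound that is uniform in their sizes and in the contact potential.

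The main results are as follows. Slow collisions become elastic, uniformly in the ratio of the radii. The largest loss over all ratios is of exact order $1/\ln(c/v)$. The loss is governed by the ratio of the contact time to the time that sound needs to cross the larger disk. For a very large target it takes the form (34).

For $R_2/R_1\gtrsim\sqrt\ell$, the loss exceeds that of identical disks by a factor of at least a constant times $\ell/\ln^2\ell$. In this range, the expectation of Gerl and Zippelius that unequal bodies collide more inelastically is proved.

For $R_2/R_1\lesssim\ln\ell$, the leading term in Eq. (11) is no larger than the error bound. The theorem then gives only an upper bound, and it does not order the losses at two fixed ratios. Convergence is logarithmic and we have not evaluated the constants, so we make no quantitative claim at the velocities simulated in [4]. Oblique collisions and initially vibrating disks are natural next problems.

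## APPENDIX

We show that Eq. (9) has a unique global solution with the regularity used above. Constants here may depend on $v$, $R_2$ and $V$. None of them enters the preceding estimates.

Truncate Eq. (9) to finitely many modes, including the rigid motions. The truncated system conserves $H$. Consider also

$$H_1=\tfrac12\|\ddot u\|^2+\tfrac12W(\dot u,\dot u)+\tfrac12\int V''(g)\,\dot g^2 ,$$

which is nonnegative and vanishes initially. Differentiating the equation of motion gives

$$\dot H_1=\tfrac12\int\dot g^2\,\partial_tV''(g)\le C\int|\dot g|^3 .$$

The trace and Ladyzhenskaya inequalities in two dimensions, followed by Korn's inequality, yield

$$\int|\dot g|^3\le C\|\dot u\|_{L^4}^2\|\dot u\|_{H^1}\le C\|\dot u\|\,\|\dot u\|_{H^1}^2\le C(1+H_1).$$

Thus $H_1$ is bounded on bounded time intervals, independently of the truncation. Compactness gives a global solution with $\dot u\in L^\infty_{\rm loc}(H^1)$ and $\ddot u\in L^\infty_{\rm loc}(L^2)$. Taking $\varphi=\dot u$ shows that it conserves $H$.

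For uniqueness, let $z$ be the difference of two such solutions, with gaps $g$ and $\tilde g$. Write

$$V'(g)-V'(\tilde g)=\Lambda\,(g-\tilde g),\qquad\Lambda\ge0,\qquad|\dot\Lambda|\le C(|\dot g|+|\dot{\tilde g}|).$$

Then

$$\frac d{dt}\Big[\|\dot z\|^2+W(z,z)+\int\Lambda\,(Bz)^2\Big]=\int\dot\Lambda\,(Bz)^2\le C\|z\|_{H^1}^2 .$$

Korn's and Gronwall's inequalities give $z=0$. Uniqueness implies that the solution is symmetric, and that the whole sequence of truncations converges to it.

Finally, $|V'(g)|\le Cg^2$, so $p\in L^2$. Elliptic regularity for the traction problem gives $g\in H^1$ near $y=0$, and hence $p\in H^1$ there. A second application gives $u\in H^2$ near the origin, locally uniformly in time. This justifies the calculation in Sec. V D.
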